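# Eigenstate thermalization in one- plus two-body ensembles for dense interacting boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the one- plus two-body random matrix ensemble for $m$ bosons in $N$ levels, different definitions of temperature were found numerically to agree near a marker $\lambda_t$ of the interaction strength $\lambda$. We prove a stronger statement for $N\to\infty$ with $m/N$ bounded below, which includes the dense limit. Whenever $\lambda$ exceeds any fixed fraction of $\lambda_t$, the time average of a one-body operator converges to its projection on the Hamiltonian. The error is small compared with the spectral width of the operator. As a result, four temperatures agree in almost every individual eigenstate, at every fixed ratio $\lambda/\lambda_t>0$. The marker $\lambda_t$ is therefore not a threshold for thermalization. No assumption is made about chaos in the eigenstates.

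## I. Introduction

Whether an isolated many-body system acts as its own heat bath can be read from its eigenstates [1]. Embedded ensembles, in which a mean field is perturbed by a random two-body interaction, are standard models for this question [2].

Spectral distribution theory gives locally averaged expectation values that are linear in energy [3]. For fermions, Flambaum and Izrailev [4] related averaged occupancies to a Fermi–Dirac law at a shifted energy. Kota and Sahu [5] compared entropies, and Kota et al. [6] studied numerically the fluctuations from one eigenstate to the next.

For bosons, Borgonovi et al. [7] compared temperatures in a two-particle model. Chavda, Kota and Potbhare [8] studied the bosonic embedded Gaussian orthogonal ensemble, BEGOE(1+2), with $m=10$ and $N=5$. They found that four temperatures and three entropies come together near the strength $\lambda_t$ at which the mean field and the interaction have equal variances. Later work retains this picture [9]. Closest to the present paper, Borgonovi, Mattiotti and Izrailev [10] observed the Bose–Einstein (BE) distribution in single eigenstates and obtained its temperature, provided that the eigenstate is chaotic.

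These works do not prove that single eigenstates are thermal, and concentration arguments [11] do not suffice. In the bulk of the spectrum, temperature changes the occupancies by a relative amount $N^{-1/2}$. Its effect on an extensive operator is of the order of that operator's spectral width, and so are the eigenstate fluctuations at $\lambda=0$. One must show that the interaction reduces the fluctuations to a smaller order. This means equality in Mazur's bound [12] with the Hamiltonian as the only conserved quantity, a form of eigenstate thermalization studied in [13]. To our knowledge, recent rigorous work on the related Sachdev–Ye–Kitaev (SYK) model [14] does not give this equality. Its proof for BEGOE(1+2) is our main result.

The Hamiltonian is

$$H=h+\lambda V,\qquad h=\sum_k\varepsilon_kn_k,\qquad V=\tfrac12\sum_{ijkl}v_{ijkl}\,b_i^\dagger b_j^\dagger b_lb_k ,\tag{1}$$

with $\sum_k\varepsilon_k=0$. The two-particle matrix of $V$ is a GOE with off-diagonal variance one. With $P_{ij,kl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, this means

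$$\mathbb E\,v_{ijkl}v_{i'j'k'l'}=P_{ij,k'l'}P_{kl,i'j'}+P_{ij,i'j'}P_{kl,k'l'} .\tag{2}$$

We write $\mathrm{tr}$ for the normalized trace on the $m$-boson space, of dimension $d$, and $\mathrm{Tr}$ for the trace of an $N\times N$ matrix. Put $\bar n=m/N$, $w=\bar n(1+\bar n)$, $X=\sum_k\varepsilon_k^2$ and

$$\sigma^2=wX+\frac{\lambda^2N^4w^2}{4},\qquad \lambda_t^2=\frac{4X}{N^2m(m+N)},\qquad \zeta^2=\frac{wX}{\sigma^2}=\frac1{1+\lambda^2/\lambda_t^2}.\tag{3}$$

This $\lambda_t$ is the large-$N$ form of Eq. (7) of [8]. Let $\hat H=H/\sigma$ and $\hat E=E/\sigma$. We take $N\to\infty$ under three assumptions, with $c,\delta>0$ arbitrary constants.

- **(a)** $m/N\ge c$. The ratio may diverge at any rate.
- **(b)** The numbers $\varepsilon_k\sqrt{N/X}$ are uniformly bounded, and their distribution converges to one with a bounded density. This covers equidistant levels and, almost surely, the random levels of [8].
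- **(c)** $\lambda\ge\delta\lambda_t$.

Let $A$ be a Hermitian matrix, independent of $V$, with $\mathrm{Tr}A=0$ and $\mathrm{Tr}A^2=1$. Define

$$O=\frac1{\sqrt w}\sum_{kl}A_{kl}b_k^\dagger b_l,\qquad \zeta_A=\frac{\zeta}{\sqrt X}\sum_kA_{kk}\varepsilon_k,\qquad O_T=\frac1T\int_0^\infty e^{-t/T}O(t)\,dt .\tag{4}$$

Here $O(t)=e^{iHt/D}Oe^{-iHt/D}$, with energy unit $D=\sigma/\sqrt{Nw}$. The operator $O$ has $\mathrm{tr}\,O^2=N/(N+1)$, and $\zeta_A$ is asymptotically its correlation coefficient with $H$.

**Theorem.** *Assume (a)–(c). For every sequence $T_N\to\infty$, however slow,*

$$\sup_A\ \mathbb E\,\mathrm{tr}\,\big(O_{T_N}-\zeta_A\hat H\big)^2\to0 .\tag{5}$$

*In particular, for any orthonormal eigenbasis of $H$,*

$$\sup_A\ \mathbb E\,\frac1d\sum_E\big(\langle E|O|E\rangle-\zeta_A\hat E\big)^2\to0 .\tag{6}$$

Equation (6) follows from (5) by keeping only diagonal matrix elements. Keeping them in any other basis shows that almost all of its states thermalize in time average.

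Sections II and III give the consequences for temperature and entropy. Section IV derives the large-$N$ equations of motion. Section V finds their long-time limit and completes the proof. Section VI gives conclusions.

## II. Temperature: Definitions and Results

We need the Gaussian form of the state density [15] in the following version, proved in Section IV.

**Lemma 1.** *Under (a) and (b), for any $\lambda\ge0$, the spectral distribution of $\hat H$ converges in probability to the standard Gaussian. So do its moments, whose ensemble means also converge. The traces $\mathrm{tr}\,\hat H^je^{-\theta\hat H}$ converge in probability to their Gaussian values, uniformly for bounded $\theta$.*

It therefore makes no difference if each member is normalized by its own centroid and width.

To read a temperature from occupancies, choose real weights with $\sum a_k=0$ and $\sum a_k^2=1$, such that $\kappa=X^{-1/2}\sum a_k\varepsilon_k$ stays away from zero. The choice $a_k\propto\varepsilon_k$ is the linearized least-squares fit. Other choices compare two macroscopic groups of levels. With $\langle\cdot\rangle_\beta$ the canonical average for $H$, the four inverse temperatures of [8] take the following form.

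- $\beta_T=-E/\sigma^2$ is the logarithmic derivative of the smoothed state density.
- $\beta_c$ solves $\langle H\rangle_\beta=E$.
- $\beta_{fit}$ solves $\sum a_k\langle n_k\rangle_\beta=\sum a_k\langle E|n_k|E\rangle$.
- $\beta_{BE}$ solves $\sum a_kn_k^{BE}=\sum a_k\langle E|n_k|E\rangle$. Here $n_k^{BE}=(e^{\beta\varepsilon_k+\alpha}-1)^{-1}$, and $\alpha$ is fixed by $\sum n_k^{BE}=m$.

Fix $E_0>0$. A *typical eigenstate* means a random member of the ensemble and a uniformly chosen eigenstate with $|\hat E|\le E_0$. In this section and the next, $o(1)$ means convergence to zero in probability.

**Corollary 1.** *Let $\delta\le\lambda/\lambda_t\le1/\delta$. For a typical eigenstate, the three equations have solutions in $|\sigma\beta|\le E_0+1$ with probability tending to one. All such solutions satisfy*

$$\sigma\beta_c,\ \ \sigma\beta_{fit},\ \ \sigma\beta_{BE}\ =\ \sigma\beta_T+o(1).\tag{7}$$

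*Proof.* Take $A=\mathrm{diag}(a_k)$, so that $\zeta_A=\kappa\zeta$ stays away from zero. Let $\theta=\sigma\beta$ be bounded. By (6), $\langle E|O|E\rangle=\kappa\zeta\hat E+o(1)$.

Lemma 1 gives $\langle\hat H\rangle_\beta=-\theta+o(1)$. By Cauchy–Schwarz and (5),

$$|\langle O-\zeta_A\hat H\rangle_\beta|\le\frac{[\mathrm{tr}(O_{T_N}-\zeta_A\hat H)^2\ \mathrm{tr}\,e^{-2\theta\hat H}]^{1/2}}{\mathrm{tr}\,e^{-\theta\hat H}}=o(1).$$

Hence $\langle O\rangle_\beta=-\kappa\zeta\theta+o(1)$.

Since $\bar n\beta\varepsilon_k=O(N^{-1/2})$, Taylor expansion with the number constraint gives $n_k^{BE}=\bar n-w\beta\varepsilon_k+O(\bar n/N)$. Hence $w^{-1/2}\sum a_kn_k^{BE}=-\kappa\zeta\theta+o(1)$.

Each equation thus reads $\theta=-\hat E+o(1)$, uniformly in $\theta$. Solutions exist by continuity. ∎

The bare single-particle energies appear in $\beta_{BE}$, without renormalization. The choice $a_k\propto\varepsilon_k$ gives $\langle E|h|E\rangle=\zeta^2E+o(\sigma)$. This proves the energy shift of [4,10] for individual eigenstates.

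The interaction is essential. At $\lambda=0$, in the occupation number basis, the mean square in (6) tends to $1-\kappa^2$. Different weights then give temperatures that differ at leading order.

Since $\delta$ is arbitrary, a diagonal argument gives a sequence $\delta_N\to0$ for which (7) holds throughout $\delta_N\le\lambda/\lambda_t\le1/\delta_N$. The thermalization region is therefore unboundedly wide on both sides of $\lambda_t$, on a logarithmic scale.

## III. Entropy: Definitions and Results

We consider three entropies.

- The thermodynamic entropy is the logarithm of the smoothed state density. Thus $S^{ther}-S^{ther}_{max}=-\hat E^2/2$.
- The single-particle entropy is $S^{sp}=\sum_k\varphi(\bar n_k)$. We divide the levels into a fixed number $L$ of consecutive blocks of nearly equal size, and $\bar n_k$ is the mean occupancy of the block containing $k$. Reference [8] uses $\varphi(n)=-n\ln n$. The Bose gas entropy has $\varphi(n)=(1+n)\ln(1+n)-n\ln n$.
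- The information entropy $S^{info}$ is the Shannon entropy of the eigenstate in the occupation number basis.

Let $\bar\varepsilon_k$ be the block mean of the $\varepsilon_k$, and let $q_L=X^{-1}\sum\bar\varepsilon_k^{\,2}$. For equidistant levels, $q_L\to1-L^{-2}$.

**Corollary 2.** *Under (a)–(c), a typical eigenstate satisfies, for either choice of $\varphi$,*

$$S^{sp}-N\varphi(\bar n)=\tfrac12w\varphi''(\bar n)\,\big[q_L\zeta^2\hat E^2+o(1)\big],\tag{8}$$

$$S^{info}\le\ln d-\tfrac12\zeta^2\hat E^2+o(1).\tag{9}$$

*Proof.* Apply (6) to an orthonormal basis of the $L-1$ traceless diagonal matrices that are constant on blocks. The vector $w^{-1/2}(\bar n_k-\bar n)$ then equals $\zeta\hat E\,\bar\varepsilon_k/\sqrt X$, up to $o(1)$ in Euclidean norm. In particular $\bar n_k/\bar n=1+O(N^{-1/2})$. Expanding $\varphi$ to second order gives (8).

For (9), put $\hat h=h/\sqrt{wX}$. Gibbs' inequality gives $S^{info}\le\ln(d\,\mathrm{tr}\,e^{\theta\hat h})-\theta\langle E|\hat h|E\rangle$. Take $\theta=\zeta\hat E$, and use (6) and Lemma 1 at $\lambda=0$. ∎

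Equation (8) is a bosonic, single-eigenstate version of the smoothed formula in [5]. It shows that the crossing of entropies depends on convention.

For the Bose gas entropy, $w\varphi''=-1$, and $S^{sp}$ follows $S^{ther}$ for large $L$ only when $\lambda\ll\lambda_t$. For the entropy of [8], $w\varphi''=-(1+\bar n)$, and at fixed $m/N$ the two match at $\lambda=\lambda_t\sqrt{m/N}$. The temperatures agree on both sides of that point.

## IV. Large-$N$ Equations and the Role of $\lambda_t$

In the energy unit $D$, the Hamiltonian is

$$\mathcal H=\sum_kx_kn_k+gV,\qquad x_k=\zeta\varepsilon_k\sqrt{N/X},\qquad g^2=\frac{2J^2}{N^3w},\qquad J^2=2(1-\zeta^2).\tag{10}$$

By (c), $J$ stays away from zero.

### A. Wick's theorem at fixed boson number

Let $\langle\cdot\rangle_\Gamma$ be the quasi-free state with $\langle b_l^\dagger b_k\rangle_\Gamma=\Gamma_{kl}$. We write $\langle\cdot\rangle_y$ when $\Gamma=y\mathbb 1$.

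The $r$-body density matrix of $\mathrm{tr}$ is proportional to the projector on symmetric tensors. Therefore

$$\mathrm{tr}\,(b^\dagger_{i_1}\cdots b^\dagger_{i_r}b_{j_1}\cdots b_{j_r})=\nu_r\sum_{\rm perm}\delta_{i_1j_1}\cdots\delta_{i_rj_r},\qquad \nu_r=\frac{m(m-1)\cdots(m-r+1)}{N(N+1)\cdots(N+r-1)},\tag{11}$$

where the sum permutes the $j$'s. So $\mathrm{tr}\,Q$ is obtained from the polynomial $\langle Q\rangle_y$ by replacing $y^r$ with $\nu_r=\bar n^r(1+O(1/N))$.

**Transfer rule.** Let $Q_N$ have body rank at most $2q$, with $q$ fixed. Suppose that $\mathbb E\langle Q_N\rangle_y=c_N[y(1+y)]^q+o(1)$ for each fixed $y>0$, with $c_N$ bounded. (If $q$ is a half-integer, we require $c_N=0$.) Then

$$w^{-q}\,\mathbb E\,\mathrm{tr}\,Q_N=c_N+o(1).$$

Indeed, the error is a polynomial of degree at most $2q$, so its coefficients tend to zero. By (a), $\bar n^r=O(w^q)$ for $r\le2q$. The same argument with two variables applies to a product of two traces. This rule makes all our limits uniform in $m/N$.

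### B. Counting index loops

Wick's theorem produces graphs whose lines are contractions and whose four-leg vertices are factors $V$. The ensemble average groups these vertices into $p$ pairs.

By (2), each pair gives eight terms of weight $1/4$. Each term identifies the four legs of one vertex with those of the other. Call two identified legs a *slot*. Lines and slots join into closed index loops, and each loop gives a trace of $N\times N$ matrices.

A graph with a marked line is *melonic* if it is built from one closed line by repeatedly inserting a pair whose two vertices are joined by three lines, each forming its own loop. The following count is the usual one for SYK models [16].

**Lemma 2.** *A graph connected through its lines and pairs has $\ell\le3p+1$ loops. For a graph with a marked line, equality holds exactly when it is melonic.*

*Proof.* Form a bipartite graph whose nodes are the pairs and the loops, with one edge for each slot. It is connected and has $p+\ell$ nodes and $4p$ edges. Hence $\ell\le3p+1$, with equality exactly for a tree.

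In a tree, take a pair farthest from the loop of the marked line. Three of its loops contain no other slot, so each is a single line joining its two vertices. Remove this pair and use induction. Conversely, each insertion adds three loops. ∎

*Proof of Lemma 1.* We have

$$\hat H=w^{-1/2}N^{-1/2}\sum x_kn_k+w^{-1}\sqrt2JN^{-2}V.$$

Expand a moment of $\hat H$. The powers of $w$ are those required by the transfer rule, so we omit them and work in $\langle\cdot\rangle_y$.

A connected component with $p$ pairs and $r$ mean-field factors is $O(N^{1-p-r/2})$ by Lemma 2. The case $(p,r)=(0,1)$ vanishes because $\sum x_k=0$. Only two cases survive:

- $(0,2)$, with value $\zeta^2y(1+y)$;
- $(1,0)$ with four loops, with total value $(1-\zeta^2)[y(1+y)]^2$.

Neither value depends on operator order, so the limiting moments are Gaussian. Both surviving components are connected by lines and cannot link two different traces. The variance of each moment therefore tends to zero.

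It remains to bound $\mathbb E\,\mathrm{tr}\,e^{\theta\hat H}$ for each $\theta$. For Hermitian $Q_i$ and independent standard Gaussians $\gamma_i$, one has [17]

$$\mathbb E\,\mathrm{tr}\exp\Big(Q_0+\sum\gamma_iQ_i\Big)\le\mathrm{tr}\exp\Big(Q_0+\tfrac12\sum Q_i^2\Big).$$

Write $V=(Z+Z^\dagger)/\sqrt2$ with $Z=\sum\gamma_{ab}B_a^\dagger B_b$, where the $B_a$ annihilate normalized two-boson states. Then

$$\mathbb EV^2\le\mathbb E(ZZ^\dagger+Z^\dagger Z)=2\tbinom m2\tbinom{m+N-1}2\le N^4w^2/2.$$

Hence $\mathbb E\,\mathrm{tr}\,e^{\theta\hat H}\le e^{\theta^2}\mathrm{tr}\,e^{\theta h/\sigma}$.

Put $c_k=e^{\theta\varepsilon_k/\sigma}-1$, so that $e^{\theta h/\sigma}$ is the normal-ordered exponential of $\sum c_kn_k$. Decomposing the permutations in (11) into cycles and using $\nu_r\le\bar n^r$ gives

$$\mathrm{tr}\,e^{\theta h/\sigma}\le\exp\sum_{j\ge1}\frac{\bar n^j}{j}\Big|\sum_kc_k^j\Big| .$$

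This is bounded, because $\bar nc_k=O(N^{-1/2})$ and $\bar n\sum c_k=O(1)$. ∎

### C. The correlation function

Take any sequence of matrices $A$. After passing to a subsequence, $\zeta$ converges and there are weak limits

$$\frac1N\sum_k\delta_{x_k}\to\mu,\qquad \sum_{kl}|A_{kl}|^2\delta_{(x_k,x_l)}\to\Pi,\qquad \frac1{\sqrt N}\sum_kA_{kk}\delta_{x_k}\to f\mu .\tag{12}$$

By Cauchy–Schwarz, the last limit has a real density $f\in L^2(\mu)$. We keep the symbols $\zeta,J,\zeta_A$ for the limiting values. Then

$$\int x\,d\mu=\int f\,d\mu=0,\qquad \int x^2d\mu=\zeta^2,\qquad \int xf\,d\mu=\zeta_A.$$

Define $G_x$ by $G_x(0)=1$, $G_x(-t)=\overline{G_x(t)}$ and

$$\dot G_x(t)=-ixG_x(t)-\int_0^tK(t-u)G_x(u)\,du,\qquad K=J^2G^2\overline G,\qquad G=\int G_x\,d\mu .\tag{13}$$

Define $F_x$, and $F=\int F_x\,d\mu$, by the linear equations

$$\begin{aligned}F_x(t,s)&=f(x)G_x(t)\overline{G_x(s)}+I_x(t,s),\\ I_x(t,s)&=\int_0^t\!dt'\!\int_0^s\!ds'\,G_x(t-t')\overline{G_x(s-s')}\,Y(t',s'),\\ Y(t,s)&=J^2\big[2|G(t-s)|^2F(t,s)-G(t-s)^2F(s,t)\big].\end{aligned}\tag{14}$$

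These are linearized Kadanoff–Baym equations of the kind known for random coupling models [18]. We derive them for our ensemble at all fixed times.

**Proposition.** *Equations (13) and (14) have unique, real-analytic solutions, and $G_x$ is the Fourier transform of a probability measure. For every real $t$,*

$$\mathbb E\,\mathrm{tr}\,O(t)O\ \to\ C(t)=\int G_x(t)\overline{G_{x'}(t)}\,d\Pi(x,x')+\int f(x)I_x(t,t)\,d\mu .\tag{15}$$

*Moreover $F(t,t)=0$, and*

$$\int xF_x(t,t)\,d\mu+i\int_0^t\big[\overline{K(t-u)}F(t,u)-K(t-u)F(u,t)\big]du=\zeta_A .\tag{16}$$

*Proof. Step 1: solutions.* Suppose $K$ is the Fourier transform of a positive measure of mass $J^2$. The linear equation in (13) then gives the survival amplitude of a level $x$ coupled to states with that spectral measure. So $G_x$ is the transform of a probability measure, and $J^2G^2\overline G$ is again of the assumed type.

For two inputs $G,\tilde G$ of this map, the outputs differ by at most $3J^2\int_0^t(t-u)|G-\tilde G|(u)\,du$. Iteration therefore converges locally uniformly to a unique solution.

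With $\overline G(t)$ written as $G(-t)$, the integrated equation is also a contraction on bounded analytic functions in a small disc. A characteristic function that is analytic at zero is analytic in a strip [19]. Here the strip and the bound are uniform in $x$.

The $j$th term of the Neumann series for (14) is $O\big((\mathrm{const}\,|ts|)^j/j!^2\big)$. Thus $F$ is analytic in a product of strips and grows at most exponentially.

*Step 2: leading graphs.* Fix $y>0$, replace $w$ by $y(1+y)$ in $g$, and treat time dependence as a formal power series. Put $\Gamma=y+\eta A$. Since $\mathrm{Tr}A=0$, Wick's theorem gives

$$\Big\langle\sum A_{kl}b_k^\dagger b_l\ Q\Big\rangle_y=y(1+y)\,\partial_\eta\langle Q\rangle_\Gamma\big|_{\eta=0}.\tag{17}$$

For a matrix $B$ with $\mathrm{Tr}B^\dagger B\le1$, consider

$$\mathbb E\,\partial_\eta\Big\langle\sum B_{lk}b_l^\dagger(s)b_k(t)\Big\rangle_\Gamma\Big|_{\eta=0}.$$

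Expand it on the closed time contour [20]. Vacuum graphs cancel for each realization of $V$, and each Taylor coefficient is a finite sum of connected graphs. The matrix $B$ closes the external legs into a marked line, and the derivative puts $A$ on one line. All other matrices on the lines are bounded and diagonal.

A loop is $O(N)$ if it contains neither $A$ nor $B$. It is $O(\sqrt N)$ if it contains one of them, and $O(1)$ if it contains both. Transposes do not affect these bounds. A graph is therefore $O(N^{\ell-1-3p})$. By Lemma 2, all nonmelonic graphs together contribute $O(1/N)$ to each coefficient.

*Step 3: summation.* In a melonic insertion, the three inner lines are traced and the outer index is unchanged. The insertion has two Wick contractions, each with weight $g^2/4$. Let $\mathcal G$ be the sum of melonic graphs for the contour propagator, and let $\mathsf g=N^{-1}\mathrm{Tr}\,\mathcal G$. Then $\mathcal G$ obeys Dyson's equation with the scalar self-energy

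$$\Sigma^{\gtrless}(t,s)=\frac{J^2}{y(1+y)}\,\mathsf g^{\gtrless}(t,s)^2\,\mathsf g^{\lessgtr}(s,t).$$

Here $\mathcal G^<_{kl}$ corresponds to $\langle b_l^\dagger(s)b_k(t)\rangle$ and $\mathcal G^>_{kl}$ to the opposite order. Put $R=\mathcal G^>-\mathcal G^<$, $\Gamma^<=\Gamma$, $\Gamma^>=1+\Gamma$ and $\mathsf x=\mathrm{diag}(x_k)$. The real-time form of Dyson's equation is [20]

$$\begin{aligned}\mathcal G^{\gtrless}(t,s)&=R(t,0)\Gamma^{\gtrless}R(s,0)^\dagger+\int_0^t\!dt'\!\int_0^s\!ds'\,R(t,t')\Sigma^{\gtrless}(t',s')R(s,s')^\dagger,\\ \partial_tR(t,s)&=-i\mathsf xR(t,s)-\int_s^t(\Sigma^>-\Sigma^<)(t,u)R(u,s)\,du,\qquad R(s,s)=1 .\end{aligned}\tag{18}$$

At $\eta=0$ the solution is $\mathcal G^<=yR$ and $\mathcal G^>=(1+y)R$. Here $R=\mathrm{diag}\,G_{x_k}(t-s)$ solves (13) for the finite-$N$ measure in (12).

For general $\eta$, write $\mathsf g^<=y\varrho+\psi$ and $\mathsf g^>=(1+y)\varrho+\psi$. Direct multiplication gives

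$$\big[(1+y)\Sigma^<-y\Sigma^>\big](t,s)=J^2\big[2\varrho(t,s)\varrho(s,t)\psi(t,s)-\varrho(t,s)^2\psi(s,t)\big]+O(\psi^2).$$

Since $\psi=0$ at $\eta=0$, the variation of $R$ drops out of the equation for $\mathcal F=\partial_\eta[(1+y)\mathcal G^<-y\mathcal G^>]_{\eta=0}$. We obtain

$$\mathcal F_{kl}(t,s)=G_{x_k}(t)A_{kl}\overline{G_{x_l}(s)}+N^{-1/2}\delta_{kl}I_{x_k}(t,s),\qquad F=N^{-1/2}\mathrm{Tr}\,\mathcal F,$$

which is (14) for the finite-$N$ measures.

Finally, $\partial_\eta\mathcal G^<=\mathcal F+y\,\partial_\eta R$. By (18), the last term and its first $t$-derivative vanish at $t=s$.

*Step 4: fixed $m$ and all times.* Take $B=A$ and $s=t$. A term with $2p$ commutators with $V$ gives an operator $O\,O(t)$ of body rank at most $2p+2$.

The equations for $\mathcal F$ depend on $y$ only through $J^2=g^2N^3y(1+y)/2$. Together with (17), this shows that the leading value of the term is proportional to $[y(1+y)]^{p+1}$, so the transfer rule applies. The remaining factor is a polynomial in moments of the measures in (12). Hence every Taylor coefficient of $\mathbb E\,\mathrm{tr}\,O(t)O$ converges to that of $C(t)$.

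These coefficients are, up to standard factors, the moments of positive spectral measures. Since $C$ is analytic at zero, the limiting moment problem is determinate and the measures converge weakly. The transform of the limit is analytic in a strip and agrees with $C$ near zero, hence everywhere. This proves (15).

*Step 5: conservation laws.* Number conservation, with $B=N^{-1/2}\mathbb 1$, gives $F(t,t)=\int f\,d\mu=0$.

For the energy, use the exact identity

$$2\mathcal H=\sum x_kn_k(t)+i\sum b_k^\dagger(t)\dot b_k(t).$$

Steps 2 and 3, with $B=N^{-1/2}\mathsf x$ and $B=N^{-1/2}\mathbb 1$, give

$$2\zeta_A=\int xF_x(t,t)\,d\mu+i\,\partial_tF(t,s)\big|_{s=t}.$$

On the other hand, (13) and (14) give

$$\partial_tF\big|_{s=t}=-i\int xF_x(t,t)\,d\mu+2\int_0^t\big[\overline{K(t-u)}F(t,u)-K(t-u)F(u,t)\big]du .$$

Combining these proves (16) as a power series, and then for all $t$ by analyticity. ∎

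The limiting equations contain $m$, $N$ and $\lambda$ only through $\lambda/\lambda_t$. The ratio of the collision scale $J$ to the single-particle width $\zeta$ is $\sqrt2\,\lambda/\lambda_t$. This is the meaning of the marker.

## V. Long-Time Limit and Proof of the Theorem

By (11), $\mathbb E\,\mathrm{tr}\,O\hat H=\zeta_AN/(N+1)$. Using also Lemma 1, with $z=1/T$,

$$\mathbb E\,\mathrm{tr}(O_T-\zeta_A\hat H)^2=z\int_0^\infty e^{-zt}\,\mathbb E\,\mathrm{tr}\,O(t)O\,dt-\zeta_A^2+o(1).$$

The first term is the integral of $z^2/(z^2+\omega^2)$ against a positive measure, so it increases with $z$. Every sequence of matrices $A$ has a subsequence satisfying (12). It is therefore enough to prove, along some sequence $z\downarrow0$, that

$$z\int_0^\infty e^{-zt}C(t)\,dt\to\zeta_A^2 .\tag{19}$$

For $\mathrm{Im}\,\xi>0$, Eq. (13) gives

$$r_x(\xi):=\int_0^\infty e^{i\xi t}G_x(t)\,dt=\frac1{-i(\xi-x)+M(\xi)},\qquad M(\xi)=\int_0^\infty e^{i\xi t}K(t)\,dt,\tag{20}$$

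with $\mathrm{Re}\,M\ge0$.

### A. The case $\zeta=0$

Here $\mu=\delta_0$, $f=0$, $\zeta_A=0$ and $C=|G|^2$. The limit in (19) is the sum of the squared atoms of the spectral measure of $G$.

An atom of mass $a$ at $\omega_0$ would give the measure of $K$ an atom of mass at least $J^2a^3$ at $\omega_0$. Then $|M(\omega_0+i\epsilon)|\to\infty$ as $\epsilon\downarrow0$, so $r_0(\omega_0+i\epsilon)\to0$. This contradicts $\mathrm{Re}\,r_0(\omega_0+i\epsilon)\ge a/\epsilon$. There are no atoms, and (19) holds.

From now on $\zeta>0$, so $\mu$ has a bounded density.

### B. Single-particle spectra

Write $G_x(t)=\int e^{-i\omega t}\rho_x(\omega)\,d\omega$. Let $\rho$ and $\gamma$ correspond in the same way to $G$ and $K$.

**Lemma 3.** *The densities $\rho$ and $\gamma$ are bounded, continuous and everywhere positive, and $\rho_x=\gamma|r_x|^2$. The function $r_x$ is continuous on $\mathrm{Im}\,\xi\ge0$, with $|r_x(\xi)|\le\mathrm{const}/(1+|\xi|)$ uniformly for $x\in\mathrm{supp}\,\mu$.*

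*Proof.* By (20), $\mathrm{Re}\,r_x(\xi)$ is a Lorentzian in $x$ with area $\pi$. Its $\mu$-average is thus at most $\pi\|\mu'\|_\infty$. It follows that $\rho$ is a bounded density, so $G\in L^2$ and $K\in L^1\cap L^2$.

Hence $M$ is bounded and continuous up to the real axis. There $\mathrm{Re}\,M=\pi\gamma$, with

$$\gamma(\omega)=J^2\iint\rho(\omega_1)\rho(\omega_2)\rho(\omega_1+\omega_2-\omega)\,d\omega_1d\omega_2 .$$

Since $\gamma$ is continuous with integral $J^2>0$, it is positive on some open interval $\Delta$. On $\Delta$, Stieltjes inversion gives $\rho_x=\gamma|r_x|^2>0$. The formula for $\gamma$ then shows that it is positive on $\Delta+\Delta-\Delta$, the threefold dilation of $\Delta$. Repeating this gives $\gamma>0$ everywhere.

The denominator in (20) therefore has no zero in the closed half-plane, and it grows like $|\xi|$. ∎

By Lemma 3 and Plancherel's theorem, the $G_x$ are uniformly bounded in $L^2$. The first term of (15) is thus integrable in $t$ and does not contribute to (19).

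### C. Stationary solutions

Define on $L^2(\mathbb R)$

$$(\mathcal K\Psi)(\omega)=J^2\iint\rho(\omega_1)\rho(\omega_2)\big[2\Psi(\omega-\omega_1+\omega_2)-\Psi(\omega_1+\omega_2-\omega)\big]d\omega_1d\omega_2 .$$

This operator has norm at most $3J^2$ and maps $L^2$ into bounded continuous functions. For $\chi\in L^1(\mu)$ put

$$U_\chi^z(\omega)=\int\chi(x)\,r_x(\omega+iz/2)\,\overline{r_x(\omega+i\bar z/2)}\,d\mu .$$

By Lemma 3, $U^z_\chi\to U^0_\chi$ in $L^1$ and in $L^2$ as $z\downarrow0$, and $\gamma U_1^0=\rho$.

The kernel of $\mathcal K$ is a sum of square-integrable functions of $\omega-\omega'$ and of $\omega+\omega'$. Hence $U_1^z\mathcal K$ is Hilbert–Schmidt, is analytic for $\mathrm{Re}\,z>0$, and converges in norm to $U_1^0\mathcal K$.

**Lemma 4.** *Every $L^2$ solution of $\Psi=U_1^0\mathcal K\Psi$ has the form $\Psi=(a+b\omega)\rho$, with $\mathcal K\Psi=(a+b\omega)\gamma$.*

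*Proof.* We use Boltzmann's argument for collision invariants. Put $\phi=\mathcal K\Psi/\gamma$. This function is continuous, $\Psi=\rho\phi$, and

$$\int\rho\gamma|\phi|^2=\int U_1^0|\mathcal K\Psi|^2<\infty.$$

Let $d\Lambda=J^2\delta(\omega_1+\omega_2-\omega_3-\omega_4)\prod_{j=1}^4\rho(\omega_j)\,d\omega_j$. Each marginal of $\Lambda$ has density $\rho\gamma$, so all the integrals below converge.

Multiply $\gamma\phi=\mathcal K(\rho\phi)$ by $\rho\bar\phi$ and integrate. With $\phi_j=\phi(\omega_j)$, the symmetries of $\Lambda$ give

$$0=\int\bar\phi_1(\phi_1+\phi_2-\phi_3-\phi_4)\,d\Lambda=\frac14\int|\phi_1+\phi_2-\phi_3-\phi_4|^2\,d\Lambda .$$

Since $\rho>0$ everywhere, $\phi_1+\phi_2=\phi_3+\phi_4$ whenever $\omega_1+\omega_2=\omega_3+\omega_4$. A continuous function with this property is affine. ∎

### D. The limit $z\to0$

For large real $z$, define

$$\Psi_z(\omega)=\frac z{2\pi}\int_0^\infty\!\!\int_0^\infty e^{i\omega(t-s)-z(t+s)/2}F(t,s)\,dt\,ds .$$

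Transforming (14) gives

$$\Psi_z=\frac z{2\pi}U_f^z+U_1^z\mathcal K\Psi_z,\qquad z\int_0^\infty e^{-zt}\!\int\chi\,I_x(t,t)\,d\mu\,dt=\int U_\chi^z\,\mathcal K\Psi_z\,d\omega .\tag{21}$$

The two conservation laws in the Proposition become

$$\int U_1^z\mathcal K\Psi_z\,d\omega=-\frac z{2\pi}\int U_f^z\,d\omega,\tag{22}$$

$$\int U_x^z\mathcal K\Psi_z\,d\omega+i\int\big[\overline{M(\omega+i\bar z/2)}-M(\omega+iz/2)\big]\Psi_z\,d\omega=\zeta_A-\frac z{2\pi}\int U_{xf}^z\,d\omega .\tag{23}$$

Here the subscripts $x$ and $xf$ stand for $\chi(x)=x$ and $\chi(x)=xf(x)$.

For large $z$, $1-U_1^z\mathcal K$ is invertible. By the analytic Fredholm theorem [21], it is invertible in $\mathrm{Re}\,z>0$ outside a discrete set, with a meromorphic inverse. Thus $\Psi_z$ continues meromorphically, and the first equation in (21) and Eqs. (22) and (23) persist.

The second equation in (21) persists for $\chi=f$. Indeed, its left side is analytic in $\mathrm{Re}\,z>0$, because $|C|\le1$ and $|G_x|\le1$. No bound on the growth of $F$ at long times is needed.

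Let $z\downarrow0$ outside the discrete set, and put $\mathcal N_z=\max(1,\|\Psi_z\|_2)$. By compactness and (21), there is a subsequence along which $1/\mathcal N_z$ converges and $\Psi_z/\mathcal N_z$ converges in $L^2$. The limit $\Psi$ solves $\Psi=U_1^0\mathcal K\Psi$, so $\Psi=(a+b\omega)\rho$ by Lemma 4.

By (13), $\rho_x$ has mass one and mean $x$. Hence

$$\int U_\chi^0\,\mathcal K\Psi\,d\omega=\int\chi(x)(a+bx)\,d\mu .\tag{24}$$

Equation (22) now gives $a=0$.

Divide (23) by $\mathcal N_z$. The first term tends to $b\zeta^2$. Since $K\in L^2$, we may pass to the limit in the second term. The Fourier transform of $\Psi$ is $ib\dot G$, so that limit is

$$-b\int_0^\infty\big(\overline K\dot G+K\dot{\overline G}\big)dt=-\frac{bJ^2}2\int_0^\infty\frac d{dt}|G|^4\,dt=\frac{bJ^2}2 .$$

Here $G(\infty)=0$ by the Riemann–Lebesgue lemma. Since $\zeta^2+J^2/2=1$, we conclude that

$$b=\zeta_A\lim\mathcal N_z^{-1}.$$

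If $\mathcal N_z\to\infty$, then $a=b=0$, which contradicts $\|\Psi\|_2=1$. Thus $\mathcal N_z$ stays bounded and $\Psi_z\to\zeta_A\,\omega\rho$. Equations (21) and (24) with $\chi=f$ give

$$z\int_0^\infty e^{-zt}C(t)\,dt\to\zeta_A\int xf\,d\mu=\zeta_A^2 .$$

This is (19), and the Theorem is proved. ∎

## VI. Conclusions

For BEGOE(1+2) with many levels, including the dense limit, the Hamiltonian is asymptotically the only conserved quantity that overlaps with a given traceless one-body operator. Expectation values in almost all individual eigenstates therefore follow the linear law (6).

This turns the numerical agreement of temperatures near $\lambda_t$ found in [8] into a theorem valid at every fixed ratio $\lambda/\lambda_t>0$. The marker sets the scale of the coupling in the relaxation equations, but thermalization already occurs for some $\lambda\ll\lambda_t$.

The results are asymptotic in $N$ and come without a rate, so they do not locate the lower edge of the thermalization region. They concern almost all eigenstates and exclude the spectral edges. For the information entropy we have only the upper bound (9). A matching lower bound, and the position of the thermalization threshold relative to the markers for level fluctuations and strength functions, are not settled here.
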